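\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,slashed,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\slashed{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Ell}{\mathcal{F}\mathrm{Ell}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\SigmaA}{\Sigma_{\A}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pd}{\mathrm{pd}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

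\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Unperturbed Dirac operators on Lie manifolds]{Reduction to unperturbed Dirac operators on Lie manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohlen and Lescure reduced the index problem for fully elliptic pseudodifferential operators on an integrated Lie manifold to Dirac operators with a smoothing perturbation, and left open whether the perturbation is needed. We remove it. If the groupoid is source-connected, every stable homotopy class of fully elliptic operators is represented by a single twisted $\Spinc$ Dirac operator on the clutching space. For a general groupoid we determine exactly which classes are so represented. The proof shows, for a large class of Lie groupoids, that as soon as one twisted Dirac operator is fully elliptic, such operators generate the whole stable homotopy group.
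\end{abstract}

\maketitle

\begin{quote}
\footnotesize{{\sc R\'esum\'e.} Sur une vari\'et\'e de Lie int\'egr\'ee par un groupo\"ide \`a fibres connexes, toute classe d'homotopie stable d'op\'erateurs pleinement elliptiques provient d'un op\'erateur de Dirac $\Spinc$ tordu sur l'espace de recollement, sans aucune perturbation. Pour un groupo\"ide quelconque, nous caract\'erisons les classes ainsi obtenues.}
\end{quote}

\section{Introduction}

On a closed manifold, Dirac operators account for all of index theory. By the work of Baum and Douglas \cite{BD}, an elliptic pseudodifferential operator has the same $K$-homology class as a twisted $\Spinc$ Dirac operator on a sphere bundle over the manifold. The connection of the twisting bundle plays no role in that statement. On a noncompact manifold the situation is different: lower order terms decide whether an elliptic operator is Fredholm, and they affect its index. This article shows that, on Lie manifolds, all this additional information can be stored in the connection.

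We work with the integrated Lie manifolds of Bohlen and Lescure \cite{BL}. Thus $M$ is a compact manifold with corners and $\G\rightrightarrows M$ is an amenable Lie groupoid for which the interior $M_0$ is saturated and carries the pair groupoid. Cylindrical ends, corners, fibered corners and the scattering calculus fit in this framework, see \cite{ALN,BL}. The fully elliptic operators of the calculus are Fredholm, and their stable homotopy classes form a group $\Ell(\G)$. Let $\A$ be the Lie algebroid and $\varphi:\SigmaA=S(\A\oplus\Rr)\to M$ the clutching space. The main theorem of \cite{BL} (Theorems 5.2 and 5.4 there) says that every class in $\Ell(\G)$ is the pushforward of the class of an operator $D+R$ on $\SigmaA$, where $D$ is a Dirac operator and $R$ is smoothing. The term $R$ is nonlocal, and it carries the part of the class which the principal symbol does not see. The question that motivates \cite{BL}, and is left open there, is whether a Dirac operator alone can do the job.

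Our main result, Theorem \ref{Thm:main}, answers this question. Let $M$ be connected and of dimension at least two (for dimension one see Remark \ref{Rem:final}). We fix once a metric and a $\Spinc$ Dirac operator $\D$ on the Lie manifold $\SigmaA$. \emph{If $\G$ is $s$-connected, then for every fully elliptic operator $P$ there is a hermitian bundle $W\to\SigmaA$ with a unitary connection such that $\D_W$ is fully elliptic and}
\[
 \varphi_*[\D_W^+]=[P]\in\Ell(\G),\qquad\text{\emph{hence}}\qquad \ind \D_W^+=\ind P .
\]
The $s$-connected case is that of the calculus of Ammann, Lauter and Nistor \cite{ALN}. For an arbitrary $\G$ the equality of indices can still be achieved, and the equality of classes can be achieved if and only if $[P]$ comes from the $s$-connected component of $\G$. Example \ref{Ex:square} shows that this is sharp in two respects. Some classes do not come from the $s$-connected component, and then no differential operator represents them. Also, one cannot in general stay on $M$, which may carry no fully elliptic Dirac operator at all.

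Two results on the way hold for $s$-connected Lie groupoids with compact base, without amenability. First, in the Diracification theorem \cite[Theorem 3.3]{BL}, in the even case, the smoothing operator can be replaced by a bundle endomorphism (Theorem \ref{Thm:Callias}). Second, if the algebroid is $\Spinc$ of even rank at least four and the orbits have dimension at least two, then the existence of one fully elliptic twisted Dirac operator implies that such operators generate the whole group (Theorem \ref{Thm:Dirac}).

That the vanishing of an index allows one to make an operator invertible or Fredholm is a well established principle. It appears in the work of Melrose--Piazza \cite{MP}, Nistor \cite{Nistor}, Bunke \cite{Bunke} and Carrillo Rouse--Lescure \cite{CRL}, and recently of Thiry \cite{Thiry} for families with corners. The modifications used there are smoothing or pseudodifferential. Dirac operators with a given potential on Lie manifolds are studied by Carvalho--Nistor \cite{CN}, and the classes defined by positive scalar curvature by Piazza--Zenobi \cite{PZ}. We know of no earlier result representing arbitrary classes by differential operators in this generality. Among our tools, the homotopy lifting step is that of \cite{BL}, where it is credited to Debord and Skandalis. The replacement of a noncommutative polynomial by a larger matrix of degree one is Higman's linearization trick \cite{Higman}, familiar from the Atiyah--Bott proof of periodicity \cite{AB}. The pushforward maps are due to Zenobi \cite{Zenobi}. The new ingredients are a density theorem for a non-selfadjoint operator algebra, and a way of producing potentials out of rapidly oscillating connections.

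\subsection*{Overview}
\begin{itemize}
\item Section \ref{Sec:2} fixes the notation and computes the class of a block operator in terms of its Schur complement.
\item In Section \ref{Sec:3} we prove that the inverse of one Dirac operator, together with the bundle maps, generates a dense subalgebra of the $C^*$-algebra of the groupoid at infinity.
\item In Section \ref{Sec:4} we turn nonlocal perturbations into potentials, and then potentials into connections.
\item In Section \ref{Sec:5} we use the positive scalar curvature of the clutching space to start this process, and we prove the main theorem.
\end{itemize}
Let $\mathrm{Dir}(\SigmaA)$ be the set of bundles with connection $W$ such that $\D_W$ is fully elliptic, and let $\G^c$ be the $s$-connected component of $\G$. The relation with the geometric $K$-homology and the comparison map $\lambda$ of \cite{BL} is expressed by the commutative diagram
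\[
\begin{tikzcd}[column sep=large]
\mathrm{Dir}(\SigmaA)\arrow[r]\arrow[d,two heads] & {}^{\mathcal V}\mathrm{K}^{\mathrm{geo}}_0(M)\arrow[r,"\lambda"] & K_0(C^*(\cT M))\\
\Ell(\G^c)\arrow[rr,"\iota"] & & \Ell(\G)\arrow[u,"\pd"',"\simeq"]
\end{tikzcd}
\]
in which the surjectivity of the left arrow is the new fact. We do not address the injectivity of $\lambda$.

\section{Full ellipticity and Schur complements}\label{Sec:2}

\subsection*{Groupoids, Sobolev modules and $K$-theory}
In Sections \ref{Sec:2}--\ref{Sec:4}, $\G\rightrightarrows X$ is a Hausdorff Lie groupoid over a compact manifold. Corners are allowed, with the conventions of \cite[Section 2]{BL}; in particular the $s$-fibers have no boundary. The groupoid is \emph{$s$-connected} if these fibers are connected. The algebroid $\A$ has rank $n\ge1$, anchor $\varrho$ and a euclidean metric. For $f\in C^\infty(X)$ we define $df\in\Gamma(\A^*)$ by $df(Y)=\varrho(Y)f$. We fix a closed saturated set $F\subset X$ with complement $O$, and put $C^*_F=C^*(\G)/C^*(\G_O)$, using full $C^*$-algebras.

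Vector bundles are hermitian and bundle maps are smooth. A bundle is \emph{nowhere zero} if all its fibers are nonzero. Every bundle $E$ has a \emph{tight frame}, that is, finitely many sections $e_i$, viewed as bundle maps $\Cc\to E$, with $\sum e_ie_i^*=1$. Then $\sum e_i^*e_i=\rk E$. It follows that if $E$ is nowhere zero, every bundle embeds isometrically in some $E^{\oplus k}$.

We use the following facts about the compactly supported pseudodifferential calculus of $\G$ \cite{LMN,Vassout}. There are Hilbert $C^*(\G)$-modules $\cH^k(E)$, $k\in\Zz$, and operators of order $m$ define morphisms $\cH^k\to\cH^{k-m}$. Elliptic operators have parametrices modulo $C_c^\infty(\G)$. An elliptic operator of order one is regular with domain $\cH^1$, and it is selfadjoint if it is formally so. If $\Delta$ is a nonnegative Laplacian on $E$, then $\Lambda=(1+\Delta)^{1/2}$ is an isomorphism $\cH^k\to\cH^{k-1}$, and $\Lambda^{-1}$ is a compact operator on $\cH^0$ with dense range. On direct sums we take $\Lambda$ diagonal.

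Put $\cH^k_F(E)=\cH^k(E)\otimes_{C^*(\G)}C^*_F$, and let $\K_F(E,E')$ be the space of compact operators $\cH^0_F(E)\to\cH^0_F(E')$. Let $\Sigma_F(E,E')$ be the norm closure of the operators of order zero, divided by the compact operators coming from $C^*(\G_O)$, and let $\sigma_F$ be the quotient map. The principal symbol gives an exact sequence
\begin{equation}\label{eq:symb}
0\to\K_F(E,E')\to\Sigma_F(E,E')\to C(S(\A^*),\Hom(E,E'))\to0 .
\end{equation}

Following \cite[Definition 2.2]{BL}, $\Ell_F(\G)$ is the relative $K$-group \cite[II.2.13]{Karoubi} of $C(X)\to\Sigma_F$. Its elements are classes $[E,E',a]$ with $a\in\Sigma_F(E,E')$ invertible. Two triples define the same class when they become isomorphic after adding triples $(V,V,b)$ with $b$ homotopic to $1$. The class is homotopy invariant, and additive under direct sums and compositions. The same construction for $C(X)\to C(S(\A^*))$ gives $K^0_c(\A^*)$. Passing to mapping cones in \eqref{eq:symb}, we get an exact sequence
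\begin{equation}\label{eq:exact}
\Ell_F(\G)\xrightarrow{\ q_F\ }K^0_c(\A^*)\xrightarrow{\ \Ind_F\ }K_0(C^*_F),
\end{equation}
where $\Ind_F$ is the analytic index restricted to $F$. The symbol class of an elliptic operator $P$ is denoted by $[P]_\pr\in K^0_c(\A^*)$.

\subsection*{First order operators}
Let $P:E\to E'$ be a first order differential operator on $\G$. Its symbol is normalized by $\sigma_P(df)=i[P,f]$. For a morphism $R:\cH^0_F(E)\to\cH^0_F(E')$ we set
\[
\bs(P+R)=\sigma_F(P\Lambda^{-1})+R\Lambda^{-1}\in\Sigma_F(E,E').
\]
There is no ambiguity when $R$ is a bundle map. We call $P+R$ \emph{fully elliptic} if $\bs(P+R)$ is invertible, and then we put $[P+R]=[E,E',\bs(P+R)]$. These notions do not depend on the order reduction. For $R=0$ they are those of \cite[Section 2]{BL}, because $P(1+P^*P)^{-1/2}=(1+PP^*)^{-1/2}P$. Since invertible elements form an open set, we have:
\begin{equation}\label{eq:open}
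\begin{minipage}{0.85\textwidth}
if $P+R$ is fully elliptic and $\|(R'-R)\Lambda^{-1}\|$ is small enough, then $P+R'$ is fully elliptic and $[P+R']=[P+R]$.
\end{minipage}
\end{equation}

If $Q:E_0\to E_1$ is a fully elliptic first order differential operator, then $Q:\cH^1_F(E_0)\to\cH^0_F(E_1)$ is invertible. \emph{The notation $Q^{-1}$ always refers to this inverse over $F$.} It belongs to $\K_F(E_1,E_0)$. If $Q'$ is a parametrix, with $Q'Q=1-R_0$ and $QQ'=1-R_1$, then
\begin{equation}\label{eq:param}
Q^{-1}=Q'+R_0Q'+R_0Q^{-1}R_1 .
\end{equation}
Hence $Q^{-1}-Q'$ extends to a morphism $\cH^k_F\to\cH^l_F$ for all $k,l$.

\begin{Lem}\label{Lem:Schur}
Let $P:E\to E'$ and $Q:E_0\to E_1$ be first order differential operators, and let $u:E\to E_1$, $v:E_0\to E'$ be bundle maps. If $Q$ and $P-vQ^{-1}u$ are fully elliptic, then so is
$B=\left(\begin{smallmatrix}P&v\\u&Q\end{smallmatrix}\right)$, and
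\[
[B]=[P-vQ^{-1}u]+[Q].
\]
\end{Lem}
\begin{proof}
Put $q=\bs(Q)$, $u'=u\Lambda^{-1}$ and $v'=v\Lambda^{-1}$. On the ideal $\K_F$, the element $q^{-1}$ acts as $\Lambda Q^{-1}$. Thus $v'q^{-1}u'=vQ^{-1}u\Lambda^{-1}$, and
\[
\bs(B)=\begin{pmatrix}1&v'q^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}\bs(P-vQ^{-1}u)&0\\0&q\end{pmatrix}
\begin{pmatrix}1&0\\q^{-1}u'&1\end{pmatrix}.
\]
The outer factors are homotopic to the identity through invertible elements.
\end{proof}

\subsection*{Dirac bundles}
As in \cite{ALN2,BL}, connections are $\A$-connections, that is, they differentiate along sections of $\A$. A Dirac bundle $(E,D)$ has a Clifford multiplication $\gamma$, which we take selfadjoint with $\gamma(\xi)^2=|\xi|^2$, and a unitary connection $\nabla$ compatible with $\gamma$ and the Levi-Civita connection. In a local frame $(Y_j)$ of $\A$ with dual frame $(Y^j)$, its Dirac operator is $D=-i\sum\gamma(Y^j)\nabla_{Y_j}$, so that $\sigma_D=\gamma$. If $B$ is an odd operator between graded bundles, $B^\pm$ are its restrictions to the even and odd parts. An odd formally selfadjoint $B$ is fully elliptic if and only if $B^+$ is, and then $[B^-]=-[B^+]$ by \cite[Proposition 2.3]{BL}.

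When $\A$ is $\Spinc$ of even rank, we fix a graded spinor bundle $\cS$ with a Clifford connection. For an ungraded bundle $W$ with a unitary connection, $\D_W$ is the Dirac operator of $\cS\otimes W$.

\section{The algebra generated by an inverse}\label{Sec:3}

In this section $Q:E_0\to E_1$ is a fully elliptic first order differential operator with symbol $\sigma$, and $E_0$ is nowhere zero.

\subsection*{Oscillating conjugates}
For a real $f\in C^\infty(X)$ and $m\in\Rr$, set
\[
Q_m=e^{-imf}Qe^{imf}=Q+m\,\sigma(df).
\]
These operators form a path of fully elliptic operators, so $[Q_m]=[Q]$. The norm of $Q_m^{-1}$ in $\K_F(E_1,E_0)$ does not depend on $m$.

\begin{Lem}\label{Lem:osc}
Let $u:E\to E_1$ be a bundle map supported in the open set $\{df\ne0\}$, and let $g=\sigma(df)^{-1}u$.
\begin{enumerate}
\item For every compact operator $\kappa$ with values in $\cH^0_F(E)$, we have $\|Q_m^{-1}u\kappa\|\to0$ as $m\to\infty$.
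\item The operator $g\Lambda^{-1}$ lies in the norm closed convex hull of the operators $mQ_m^{-1}u\Lambda^{-1}$, $m=1,2,\dots$
\end{enumerate}
\end{Lem}
\begin{proof}
From $Q_mg=Qg+mu$ we get
\[
mQ_m^{-1}u\Lambda^{-1}=g\Lambda^{-1}-T_m,\qquad T_m=Q_m^{-1}(Qg\Lambda^{-1}).
\]
Since $Qg\Lambda^{-1}$ is a morphism of the modules $\cH^0_F$, the sequence $T_m$ is bounded in $\K_F(E,E_0)$. So $\|Q_m^{-1}u\Lambda^{-1}\|=O(1/m)$. This gives (1), because $Q_m^{-1}u$ is uniformly bounded and $\kappa$ is a norm limit of operators $\Lambda^{-1}\kappa'$.

Choose $\chi\in C^\infty(X)$ supported in $\{df\neq0\}$ and equal to $1$ near the support of $u$. As $Q$ is differential, $T_m=Q_m^{-1}\chi\,(Qg\Lambda^{-1})$. By (1) applied to $\chi$, we have $\|T_m\kappa\|\to0$ for every compact $\kappa$. Hence $T_m\to0$ strongly in every nondegenerate representation of the $C^*$-algebra $\K_F(E\oplus E_0,E\oplus E_0)$. Every bounded functional on a $C^*$-algebra is a matrix coefficient of such a representation. Therefore $T_m\to0$ weakly in the Banach space $\K_F(E,E_0)$, and (2) follows from Mazur's lemma.
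\end{proof}

\subsection*{Density}
\begin{Def}
Let $\cR_Q(E,E')\subset\K_F(E,E')$ be the linear span of the \emph{words}
\begin{equation}\label{eq:word}
a_0Q^{-1}a_1Q^{-1}\cdots a_{k-1}Q^{-1}a_k,\qquad k\ge1,
\end{equation}
where $a_k:E\to E_1$, $a_0:E_0\to E'$ and $a_1,\dots,a_{k-1}:E_0\to E_1$ are bundle maps. We say that $Q$ is \emph{generating} if $\cR_Q(E,E')$ is dense in $\K_F(E,E')$ for all $E,E'$. We say that $Q$ is \emph{of Clifford type} if $\sigma(\xi)$ is unitary for $|\xi|=1$ and
\begin{equation}\label{eq:trace}
\tr\big(\sigma(\eta)^*\sigma(\xi)\big)=\rk(E_0)\,\langle\eta,\xi\rangle\qquad(\xi,\eta\in\A^*_x,\ x\in X).
\end{equation}
\end{Def}

Every Dirac operator satisfies these two symbol conditions. So does the half operator $\D_W^+$ if $n\ge4$. Indeed, for orthonormal $\xi,\eta,\zeta$, the even invertible element $\gamma(\xi)\gamma(\zeta)$ anticommutes with $\gamma(\eta)\gamma(\xi)$, so the latter has trace zero on $\cS^+\otimes W$.

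\begin{Thm}\label{Thm:density}
Let $\G$ be $s$-connected and let $Q$ be of Clifford type. Then $Q$ is generating in each of the following cases:
\begin{enumerate}[(a)]
\item $Q^*=\tau Q\tau'$ for some bundle isomorphisms $\tau,\tau'$;
\item the anchor has rank at least $2$ at every point.
\end{enumerate}
\end{Thm}

The difficulty in case (b) is that $\cR_Q$ need not be stable under adjoints. Some hypothesis is necessary: on the group $\Rr$, the words in $(\partial_t+1)^{-1}$ all have their kernels supported in a half-line.

\begin{proof}
Using tight frames, it suffices to prove that the algebra $\cR=\cR_Q(\Cc,\Cc)$ is dense in $C^*_F$. Consider a bounded functional vanishing on $\cR$. Write it as $\langle\zeta',\pi(\cdot)\zeta\rangle$, where $\pi$ is a nondegenerate representation of $C^*_F$ on a Hilbert space $H$.

The spaces $H^k(E)=\cH^k_F(E)\otimes_\pi H$ form the Hilbert scale of $\Lambda$, with norms $\|w\|_k=\|\Lambda^kw\|$. All our operators act on this scale, and we omit $\pi$ from the notation. We write $H^k=H^k(\Cc)$, so that $H^0=H$. Let $N$ be the closure of $\cR\zeta$ and let $p$ be the orthogonal projection onto $N$. The space $N$ is invariant under $\cR$ and $C^\infty(X)$, so $p$ commutes with $C^\infty(X)$. For a tight frame $(e_i)$ of $E$, the projection $\sum e_ipe_i^*$ of $H^0(E)$ is again denoted by $p$. These projections intertwine all bundle maps, and the invariance of $N$ gives
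\begin{equation}\label{eq:tri}
(1-p)Q^{-1}p=0 .
\end{equation}
We are going to prove that every scalar first order differential operator $L$ satisfies
\begin{equation}\label{eq:comm}
\langle L\phi,p\phi'\rangle=\langle p\phi,L^*\phi'\rangle\qquad(\phi,\phi'\in H^1).
\end{equation}

This will imply the theorem. Indeed, $p$ then commutes with $C^*_F$ by Lemma \ref{Lem:commutant}. So $\cR$ annihilates $(1-p)\zeta$, which gives $Q^{-1}\beta(1-p)\zeta=0$ for all sections $\beta$ of $E_1$. Since $Q^{-1}$ is injective and $E_1$ is nowhere zero, $\zeta\in N$. Thus $C^*_F\zeta\subset N$. As $\zeta'\perp N$, the functional vanishes, and the Hahn--Banach theorem concludes.

Let $Y\in\Gamma(\A)$, with dual covector $Y^\flat$. Take a tight frame $(\beta_i)$ of $E_0$ and put $\alpha_i=\beta_i^*\sigma(Y^\flat)^*/\rk E_0$. By \eqref{eq:trace},
\begin{equation}\label{eq:coef}
\sum_i\alpha_i\sigma(\xi)\beta_i=\xi(Y).
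\end{equation}
Hence every $L$ is the sum of a function and of finitely many operators $\alpha Q\beta$, where $\beta:\Cc\to E_0$ and $\alpha:E_1\to\Cc$ are bundle maps.

\medskip\emph{Case (a).} Here $(Q^{-1})^*=\tau'^{-1}Q^{-1}\tau^{-1}$ satisfies \eqref{eq:tri} too, so $pQ^{-1}=Q^{-1}p$. Therefore $p$ preserves $H^1(E_0)$ and $Qp=pQ$ there. This gives \eqref{eq:comm} for $L=\alpha Q\beta$, hence for all $L$.

\medskip\emph{Case (b).} Put $N^1=N\cap H^1$ and $N^1_\perp=N^\perp\cap H^1$. We proceed in three steps.

\smallskip\emph{Step 1: $\langle Lu,v\rangle=0$ for all $L$, all $u\in N^1$ and all $v\in N_\perp^1$.}
It suffices to prove that $\langle Qu,v\rangle=0$ for $u\in H^1(E_0)$ and $v\in H^1(E_1)$ with $pu=u$ and $pv=0$. The anchor vanishes nowhere, so by a partition of unity we may assume that $Qu=\chi Qu$, where $\chi$ is supported in $\{df\ne0\}$ for some real $f$. Set
\[
u_m=Q_m^{-1}Qu=u-mQ_m^{-1}\sigma(df)u\in H^1(E_0).
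\]
The operator $Q_m^{-1}=e^{-imf}Q^{-1}e^{imf}$ satisfies \eqref{eq:tri}, so $pu_m=u_m$. By Lemma \ref{Lem:osc}(1), $Q_m^{-1}\chi\to0$ strongly, so $u_m\to0$ in $H^0(E_0)$. Therefore
\[
\langle Qu,v\rangle=\langle Q_mu_m,v\rangle=\langle u_m,Q^*v\rangle+m\langle\sigma(df)u_m,v\rangle=\langle u_m,Q^*v\rangle\longrightarrow0 .
\]

Apply Step 1 to $L$ and $L^*$. For $\phi=u+v$ and $\phi'=u'+v'$ in $N^1+N^1_\perp$, both sides of \eqref{eq:comm} are then equal to $\langle Lu,u'\rangle$. Both sides are continuous on $H^1\times H^1$. So it remains to prove that $N^1+N^1_\perp$ is dense in $H^1$, that is, that the $C^\infty(X)$-module
\[
\cZ=\{w\in H^{-1}:\ \langle w,\phi\rangle=0\text{ for all }\phi\in N^1+N^1_\perp\}
\]
is zero.

\smallskip\emph{Step 2: there is $C_0>0$ such that $\|w\|_{-1}\le C_0\|w\|_{-3}$ for all $w\in\cZ$.}
Choose finitely many $Y_j\in\Gamma(\A)$ with $\sum_j\xi(Y_j)^2=|\xi|^2$. With $\alpha_i,\beta_i$ as in \eqref{eq:coef} for $Y=Y_j$, put $b_j=\sum_i\beta_i^*Q^{-1}\alpha_i^*\in\cR$. Recall \eqref{eq:param} and note that $\sigma(\xi)^{-1}=\sigma(\xi)^*/|\xi|^2$. Up to a term which is bounded $H^k\to H^l$ for all $k,l$, the operator $b_j$ is therefore pseudodifferential of order $-1$, with real principal symbol $\xi(Y_j)/|\xi|^2$. Consequently
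\[
b_j-b_j^*:H^{-2}\to H^0\qquad\text{and}\qquad 1-\sum_j(-iY_j)b_j:H^{-2}\to H^{-1}
\]
are bounded. We have $b_jN\subset N^1$ and $b_j^*N^\perp\subset N^1_\perp$. For $w\in\cZ$, duality gives $b_j^*w\in N^\perp$ and $b_jw\in N$. These two vectors being orthogonal,
\[
\|b_jw\|_0\le\|(b_j-b_j^*)w\|_0\le C\|w\|_{-2}.
\]
It follows that $\|w\|_{-1}\le C'\big(\sum_j\|b_jw\|_0+\|w\|_{-2}\big)\le C''\|w\|_{-2}$. We conclude with the inequality $\|w\|_{-2}^2\le\|w\|_{-1}\|w\|_{-3}$.

\smallskip\emph{Step 3: for $x\in X$ and $\varepsilon>0$, there is a real $\chi\in C^\infty(X)$, equal to $1$ near $x$, with $\|\chi\phi\|_1\le\varepsilon\|\phi\|_3$ for all $\phi\in H^3$.}
By (b) there are a smooth map $y=(y_1,y_2):X\to\Rr^2$ and $V_1,V_2\in\Gamma(\A)$ with $\varrho(V_i)y_j=\delta_{ij}$ on a neighborhood $U$ of $x$. For a real $h\in C_c^\infty(\Rr^2)$, put
\[
\Theta(t_1,t_2)=\int_{-\infty}^{t_1}\int_{-\infty}^{t_2}h^2 .
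\]
Then $\|\Theta\|_\infty=\|h\|_{L^2}^2$, and $[V_1,[V_2,\Theta\circ y]]$ is a function which equals $(h\circ y)^2$ on $U$. For $\psi\in C_c^\infty(U)$ and $\phi\in H^2$ we get
\begin{equation}\label{eq:cap}
\|(h\circ y)\psi\phi\|_0^2=\big\langle[V_1,[V_2,\Theta\circ y]]\psi\phi,\psi\phi\big\rangle\le C_\psi\|h\|_{L^2}^2\|\phi\|_2^2 .
\end{equation}
The inequality is obtained by expanding the commutators and moving the vector fields standing on the left of $\Theta\circ y$ to the other side of the inner product. Now fix a real $\psi\in C_c^\infty(U)$ equal to $1$ near $x$, and let $\chi=(h\circ y)\psi$. The norm $\|\phi\|_1$ is equivalent to $\|\phi\|_0+\sum_j\|Y_j\phi\|_0$. The Leibniz rule and \eqref{eq:cap}, applied to $h,\partial_1h,\partial_2h$, give
\[
\|\chi\phi\|_1\le C\|h\|_{H^1(\Rr^2)}\|\phi\|_3,
\]
with $C$ independent of $h$. Points of $\Rr^2$ have zero capacity: the usual logarithmic cutoffs are equal to $1$ near $y(x)$ and have arbitrarily small norm in $H^1(\Rr^2)$. This proves Step 3.

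\smallskip
To finish, take $\varepsilon<1/C_0$. By duality, $\|\chi w\|_{-3}\le\varepsilon\|w\|_{-1}$ for $w\in H^{-1}$. Let $w\in\cZ$ and let $\rho\in C^\infty(X)$ be supported in $\{\chi=1\}$. Then $\rho w=\chi\rho w$ belongs to $\cZ$, so $\|\rho w\|_{-1}\le C_0\varepsilon\|\rho w\|_{-1}$ and $\rho w=0$. A partition of unity gives $w=0$.
\end{proof}

\section{From tame Dirac operators to Dirac operators}\label{Sec:4}

\subsection*{Reduction to potentials}

\begin{Prop}\label{Prop:potential}
Let $Q:E_0\to E_1$ be generating. Let $P:E\to E'$ be an elliptic first order differential operator, and let $x\in\Ell_F(\G)$ satisfy $q_F(x)=[P]_\pr$. Then there are $k\ge0$ and a bundle map $\Phi$ such that $(P\oplus Q^{\oplus k})+\Phi$ is fully elliptic, with class $x+k[Q]$.
\end{Prop}
\begin{proof}
\emph{Adjusting the symbol.} We argue as in \cite[Theorem 3.3]{BL}. By the definition of the relative groups, after stabilization and isomorphism we have $x=[E\oplus V,E'\oplus V,a]$, where the principal symbol of $a$ is homotopic to $\sigma_P\oplus1_V$ through isomorphisms. Enlarging $V$, we may take $V=E_0^{\oplus l}$. A surjection of unital $C^*$-algebras is surjective on the identity components of the groups of invertibles. Multiplying $a$ by an element of the identity component, we may thus assume that its principal symbol equals $\sigma_P\oplus1_V$.

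Put $P_1=P\oplus Q^{\oplus l}$. The invertible element $(1\oplus\bs(Q)^{\oplus l})\,a$ has class $x+l[Q]$. By \eqref{eq:symb} it equals $\bs(P_1)+\kappa$ with $\kappa\in\K_F$. Since $Q$ is generating and $\K_F\Lambda^{-1}$ is dense in $\K_F$, we can approximate $\kappa$ by $R\Lambda^{-1}$ with $R\in\cR_Q$. Then $P_1+R$ is fully elliptic and $[P_1+R]=x+l[Q]$.

\emph{Linearization.} The word \eqref{eq:word} equals $-vT^{-1}u$, where
\[
T=\begin{pmatrix}Q&-a_1&&\\&Q&\ddots&\\&&\ddots&-a_{k-1}\\&&&Q\end{pmatrix},\qquad
u=\begin{pmatrix}0\\\vdots\\0\\a_k\end{pmatrix},\qquad v=\begin{pmatrix}-a_0&0&\cdots&0\end{pmatrix}.
\]
Taking the direct sum of these matrices $T$ over the words occurring in $R$, we obtain $R=-vT^{-1}u$. Here $u,v$ are bundle maps, and $T$ is the sum of some $Q^{\oplus l'}$ and a strictly triangular bundle map. So $T$ is fully elliptic with $[T]=l'[Q]$. By Lemma \ref{Lem:Schur}, the operator $\left(\begin{smallmatrix}P_1&v\\u&T\end{smallmatrix}\right)$ is fully elliptic with class $x+(l+l')[Q]$, and it has the required form.
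\end{proof}

\begin{Thm}\label{Thm:Callias}
Let $\G$ be $s$-connected, let $(E,D)$ be a graded Dirac bundle, and let $x\in\Ell_F(\G)$ satisfy $q_F(x)=[D^+]_\pr$. Then there are a graded Dirac bundle $(E',D')$ with $[D'^+]_\pr=0$ and an odd selfadjoint bundle endomorphism $\Phi$ of $E\oplus E'$ such that $B=(D\oplus D')+\Phi$ is fully elliptic and $[B^+]=x$.
\end{Thm}
\begin{proof}
Let $D_0$ be the de Rham operator on $\bigwedge\A^*\otimes\Cc$, regarded as an ungraded Dirac bundle. The operators $(D_0\pm i)(1+D_0^2)^{-1/2}$ are unitaries with spectrum in a half circle. Thus $Q=(D_0+i)\oplus(D_0-i)$ is fully elliptic and $[Q]=0$. Exchanging the two summands conjugates $Q$ to $Q^*$, so $Q$ is generating by Theorem \ref{Thm:density}(a). Apply Proposition \ref{Prop:potential} to $P=D^+$. Call the resulting operator $B^+$ and put $B^-=(B^+)^*$. Then $B$ has the stated form, with $D'$ the sum of $2k$ copies of $\left(\begin{smallmatrix}0&D_0\\D_0&0\end{smallmatrix}\right)$, and $[D'^+]_\pr=k\,q_F[Q]=0$.
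\end{proof}

\subsection*{Reduction to connections}
For the rest of this section, $\A$ is $\Spinc$ of even rank. A potential on $\cS\otimes W$ amounts to a change of the connection of $W$ only if it has Clifford degree one. We remove the terms of higher degree by means of Lemma \ref{Lem:osc}.

\begin{Prop}\label{Prop:connection}
Assume that the anchor vanishes nowhere and that $\D_{W_0}$ is fully elliptic for some nowhere zero bundle with connection $W_0$. Let $\Phi$ be an odd selfadjoint endomorphism of $\cS\otimes W$ such that $\D_W+\Phi$ is fully elliptic. Then for some $k\ge0$ there is a unitary connection on $W'=W\oplus W_0^{\oplus k}$ such that $\D_{W'}$ is fully elliptic and
\[
[\D_{W'}^+]=[(\D_W+\Phi)^+]+k[\D_{W_0}^+].
\]
\end{Prop}
\begin{proof}
\emph{A filtration of the potentials.} Let $\cC_0=\gamma(\Gamma(\A^*\otimes\Cc))$. Let $\cC_{j+1}$ be spanned by $\cC_j$ and by the products
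\[
a\,\gamma(df)^{-1}b,\qquad f\in C^\infty(X)\text{ real},\quad a,b\in\cC_j\text{ supported in }\{df\ne0\}.
\]
Each $\cC_j$ is a $C^\infty(X)$-module of odd endomorphisms of $\cS$, stable under adjoints. Suppose that $a\in\cC_j$ and $\xi,\eta\in\Gamma(\A^*)$ are supported in $\{df\ne0\}$. Then $b=\gamma(df)\gamma(\xi)\gamma(df)$ lies in $\cC_0$, and
\[
a\,\gamma(\xi)\gamma(\eta)=\big(a\,\gamma(df)^{-1}b\big)\gamma(df)^{-1}\gamma(\eta)\in\cC_{j+2}.
\]
Locally, the odd endomorphisms of $\cS$ are spanned by the products of an odd number, less than $n$, of elements $\gamma(\xi)$. The sets $\{df\neq0\}$ cover $X$. By a partition of unity, $\cC_n$ therefore contains all odd endomorphisms of $\cS$.

Let $\cC_j(W_1,W_2)$ be the span of the maps $a\otimes T$ with $a\in\cC_j$ and $T\in\Gamma(\Hom(W_1,W_2))$. We prove the proposition for all $W$ and all $\Phi\in\cC_j(W,W)$, by induction on $j$.

If $j=0$, then locally $\Phi=\sum\gamma(Y^l)\otimes\omega(Y_l)$ for a globally defined one-form $\omega$ with values in the selfadjoint endomorphisms of $W$. So $\D_W+\Phi$ is the Dirac operator of the unitary connection $\nabla^W+i\omega$.

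\emph{The inductive step.} Let $\Phi\in\cC_{j+1}(W,W)$. Since $W$ embeds isometrically in a multiple of $W_0$, every endomorphism of $W$ is a finite sum of maps $\alpha^*\beta$ with $\alpha,\beta:W\to W_0$. Modulo $\cC_j(W,W)$, the potential $\Phi$ is thus a finite sum of terms $u^*\gamma(df)^{-1}v$, where $u,v\in\cC_j(W,W_0)$ are supported in $\{df\ne0\}$. Take selfadjoint parts and use, for $c=\gamma(df)^{-1}$, the identity
\[
2(u^*cv+v^*cu)=(u+v)^*c(u+v)-(u-v)^*c(u-v).
\]
Signs can be changed by replacing $f$ with $-f$. We obtain a finite sum
\[
\Phi=\Phi'-\sum_lu_l^*\gamma(df_l)^{-1}u_l ,
\]
where $\Phi'\in\cC_j(W,W)$ is selfadjoint and $u_l\in\cC_j(W,W_0)$ is supported in $\{df_l\ne0\}$.

Put $D_{l,m}=\D_{W_0}+m\gamma(df_l)$ and apply Lemma \ref{Lem:osc}(2) to $Q=\D_{W_0}$. For each $l$ we find weights $t_{l,m}>0$, indexed by finitely many positive integers $m$ and with sum $1$, such that
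\[
R=\Phi'-\sum_{l,m}t_{l,m}\,m\,u_l^*D_{l,m}^{-1}u_l
\]
makes $\|(R-\Phi)\Lambda^{-1}\|$ as small as we wish. The operator $R$ is odd. By \eqref{eq:open}, we can arrange that $(\D_W+R)^+$ is fully elliptic with the same class as $(\D_W+\Phi)^+$.

Let $k'$ be the number of pairs $(l,m)$, let $T=\bigoplus_{l,m}D_{l,m}$, and let $U$ be the column with entries $(t_{l,m}m)^{1/2}u_l$. Then $R=\Phi'-U^*T^{-1}U$ and $[T^+]=k'[\D_{W_0}^+]$. Consider the odd formally selfadjoint operator
\[
B=\begin{pmatrix}\D_W+\Phi'&U^*\\U&T\end{pmatrix}.
\]
The Schur complement of $T^+$ in $B^+$ is $(\D_W+R)^+$. By Lemma \ref{Lem:Schur}, $B$ is fully elliptic and
\[
[B^+]=[(\D_W+\Phi)^+]+k'[\D_{W_0}^+].
\]
Finally $B=\D_{W_1}+\Phi_1$, where $W_1=W\oplus W_0^{\oplus k'}$ and $\Phi_1\in\cC_j(W_1,W_1)$ is selfadjoint. The induction hypothesis applies to $B$.
\end{proof}

\begin{Thm}\label{Thm:Dirac}
Let $\G$ be $s$-connected. Assume that $\A$ is $\Spinc$ of even rank $n\ge4$, that the anchor has rank at least $2$ everywhere, and that $\D_{W_0}$ is fully elliptic for some nowhere zero bundle with connection $W_0$.
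\begin{enumerate}
\item If $x\in\Ell_F(\G)$ and $q_F(x)=[\D_W^+]_\pr$, then some $W'=W\oplus W_0^{\oplus k}$ has a unitary connection for which $\D_{W'}$ is fully elliptic and $[\D_{W'}^+]=x+k[\D_{W_0}^+]$.
\item Every element of $\Ell_F(\G)$ has the form $[\D_W^+]-k[\D_{W_0}^+]$, with $\D_W$ fully elliptic and $k\ge0$.
\item A bundle $W$ satisfies $\Ind_F[\D_W^+]_\pr=0$ if and only if some $W\oplus W_0^{\oplus k}$ has a unitary connection whose Dirac operator is fully elliptic.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorem \ref{Thm:density}(b), $Q=\D_{W_0}^+$ is generating. Proposition \ref{Prop:potential} with $P=\D_W^+$ gives a fully elliptic operator $\D_{W_1}^++\Phi^+$ of class $x+k_1[Q]$, where $W_1=W\oplus W_0^{\oplus k_1}$. Extend $\Phi^+$ to an odd selfadjoint endomorphism $\Phi$ and apply Proposition \ref{Prop:connection}. This proves (1).

For any $x$, the Thom isomorphism gives bundles $W_2,W_3$ with $q_F(x)=[\D_{W_2}^+]_\pr-[\D_{W_3}^+]_\pr$. Adding the same bundle to both, we may take $W_3=W_0^{\oplus l}$. Then (2) follows from (1) applied to $x+l[Q]$ and $W_2$. Assertion (3) follows from (1) and the exactness of \eqref{eq:exact}.
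\end{proof}

\begin{Rem}
For $F=X$, fully elliptic means invertible. Consider for instance a fiber bundle of closed manifolds with a fiberwise spin structure and a fiberwise metric of positive scalar curvature, whose fibers are connected and of even dimension at least four. By (3), a bundle $W$ on the total space has vanishing families index if and only if some $W\oplus\Cc^k$ has a connection making all the fiberwise twisted Dirac operators invertible.
\end{Rem}

\section{Reduction to Dirac operators on Lie manifolds}\label{Sec:5}

\subsection*{Pullbacks}
Let $(M,\G)$ be an integrated Lie manifold, with $M$ connected of dimension $d$. From now on $F$ is the boundary and is omitted from the notation. Let $\psi:Z\to M$ be a tame surjective submersion in the sense of \cite{BL}, with $Z$ compact, and let
\[
{}^\psi\G=\{(z,g,z')\in Z\times\G\times Z:\ \psi(z)=r(g),\ \psi(z')=s(g)\}.
\]
Then $(Z,{}^\psi\G)$ is an integrated Lie manifold \cite[Theorem 3.6]{BL}. There is an isomorphism $\pd:\Ell(\G)\to K_0(C^*(\cT M))$, where $\cT M$ is the noncommutative tangent bundle \cite[Theorem 2.4]{BL}. Under $\pd$, the pushforward $\psi_!^{\mathrm{nc}}$ of \cite{Zenobi} and \cite[Section 3]{BL} becomes a homomorphism $\psi_*:\Ell({}^\psi\G)\to\Ell(\G)$. We quote two of its properties.
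\begin{enumerate}
\item[(P1)] $\psi_*$ preserves the Fredholm index \cite[Theorem 3.7]{BL}.
\item[(P2)] $\psi_*$ is onto if $Z=S(V\oplus\Rr)$ for a real vector bundle $V\to M$ \cite[Theorem 3.8]{BL}.
\end{enumerate}

Let $\G^c\subset\G$ be the union of the components of the units in the $s$-fibers. It is an open subgroupoid, hence amenable \cite{AR}, and $(M,\G^c)$ is an integrated Lie manifold with the same algebroid. Extension of kernels by zero gives index preserving maps
\[
\iota:\Ell(\G^c)\to\Ell(\G),\qquad\iota:\Ell({}^\psi(\G^c))\to\Ell({}^\psi\G).
\]

The map $\psi^{\mathrm{nc}}_!$ is built from the two evaluations of a groupoid deforming $\cT Z$ into the pullback of $\cT M$, followed by the Morita equivalence of this pullback with $\cT M$. For $\G^c$, each of these groupoids is an open subgroupoid of the corresponding one for $\G$, compatibly with the evaluations and the Morita equivalence. Moreover, a diffeomorphism $\theta$ of $Z$ with $\psi\theta=\psi$ acts on the deformation. On the pullback of $\cT M$ it acts as conjugation by the bisection $z\mapsto(\theta z,1,z)$, hence trivially in $K$-theory. Thus
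\begin{equation}\label{eq:natural}
\psi_*\circ\iota=\iota\circ\psi_*,\qquad\psi_*\circ\theta_*=\psi_* .
\end{equation}

\subsection*{The clutching space}
Let $\varphi:\SigmaA=S(\A\oplus\Rr)\to M$ be the projection. The algebroid ${}^\varphi\!\A$ of ${}^\varphi\G$ has rank $2d$.

\begin{Lem}\label{Lem:psc}
If $d\ge2$, there are a metric on ${}^\varphi\!\A$, a spinor bundle and a Clifford connection whose Dirac operator $\D$ is fully elliptic and satisfies $2\varphi_*[\D^+]=0$. The same data work for $\G$ and for $\G^c$.
\end{Lem}
\begin{proof}
\emph{The metric.} Choose a metric and an ordinary metric connection on the vector bundle $\A\to M$. They define a horizontal distribution on $\SigmaA$, hence a splitting ${}^\varphi\!\A=\varphi^*\A\oplus\ker d\varphi$. Give $\ker d\varphi$ the round metric of radius $\varepsilon$. Each $s$-fiber of ${}^\varphi\G$ is then a Riemannian submersion over an $s$-fiber of $\G$, with totally geodesic round fibers. By O'Neill's formula \cite[9.70]{Besse}, the scalar curvature is
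\[
\mathrm{scal}_\varepsilon=\varepsilon^{-2}d(d-1)+\kappa_0-\varepsilon^2\kappa_1,
\]
where $\kappa_0,\kappa_1$ do not depend on $\varepsilon$. By right invariance they are smooth functions on the compact space $\SigmaA$. Fix $\varepsilon$ with $\mathrm{scal}_\varepsilon\ge4$.

\emph{The spinor bundle.} The bundle $\bigwedge(\A\otimes\Cc)$ carries the usual irreducible Clifford action $\mathbf c$ of $(\A\otimes\Cc)\oplus\Rr=\A\oplus(\A\oplus\Rr)$. At $\nu\in\SigmaA$, after rescaling the vertical part, we identify ${}^\varphi\!\A_\nu$ with the orthogonal complement of $(0,\nu)$. Let $\cS=\varphi^*\bigwedge(\A\otimes\Cc)$, with grading $\mathbf c(\nu)$ and Clifford multiplication $\gamma(\xi)=i\,\mathbf c(\nu)\mathbf c(\xi)$. This is the spinor bundle of the $\Spinc$ structure induced on the hyperplane bundle ${}^\varphi\!\A$. Its determinant line is $\varphi^*\det\A\otimes\Cc$, which has a flat unitary connection because it is the complexification of a real line bundle.

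Unitary Clifford connections on $\cS$ correspond affinely to unitary connections on the determinant line. Call one \emph{admissible} if the latter is flat. Admissible connections form a nonempty convex set. For each of them, the Lichnerowicz formula on the $s$-fibers \cite[Appendix D]{LM} reads $\D^2=\nabla^*\nabla+\mathrm{scal}_\varepsilon/4$. So the regular selfadjoint operator $\D$ satisfies $\D^2\ge1$. It is invertible, hence fully elliptic. By convexity, $[\D^+]$ does not depend on the admissible connection.

\emph{The reflection.} Let $e$ be the unit vector of the summand $\Rr$, and let $\theta$ be the reflection in $e^\perp$. It acts on $\SigmaA$ over $M$ and preserves the splitting and the metric of ${}^\varphi\!\A$. We have $\mathbf c(e)\mathbf c(v)=-\mathbf c(\theta v)\mathbf c(e)$ for all $v$. Hence the unitary $\mathbf c(e):\cS_\nu\to\cS_{\theta\nu}$ reverses the grading and intertwines $\gamma(\xi)$ with $\gamma(\theta\xi)$. Being an isomorphism of Clifford modules, it carries admissible connections to admissible connections. Therefore $\theta_*[\D^+]=[\D^-]=-[\D^+]$, and \eqref{eq:natural} gives $\varphi_*[\D^+]=-\varphi_*[\D^+]$.
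\end{proof}

\subsection*{The main theorem}

\begin{Thm}\label{Thm:main}
Let $(M,\G)$ be a connected integrated Lie manifold of dimension at least $2$, and let $\D$ be the operator of Lemma \ref{Lem:psc}. For a fully elliptic pseudodifferential operator $P$ on $(M,\G)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $[P]$ lies in the range of $\iota:\Ell(\G^c)\to\Ell(\G)$;
\item there is a hermitian bundle $W\to\SigmaA$ with a unitary connection such that $\D_W$ is fully elliptic and $\varphi_*[\D_W^+]=[P]$;
\item $[P]=\psi_*[B]$ for a fully elliptic differential operator $B$, of any order, on some pullback $(Z,{}^\psi\G)$.
\end{enumerate}
In particular, (ii) holds for every $P$ when $\G$ is $s$-connected. For any $\G$ and any $P$, there is a $W$ such that $\D_W$ is fully elliptic and $\ind\D_W^+=\ind P$.
\end{Thm}
\begin{proof}
(i)$\Rightarrow$(ii). By \eqref{eq:natural}, it suffices to represent an arbitrary $x\in\Ell(\G)$ when $\G=\G^c$. The groupoid ${}^\varphi\G$ is then $s$-connected, since its $s$-fibers are bundles of $d$-spheres over those of $\G$. Its algebroid is $\Spinc$ of rank $2d\ge4$. The range of its anchor contains $\ker d\varphi$, which has rank $d\ge2$. By Lemma \ref{Lem:psc}, Theorem \ref{Thm:Dirac} applies to ${}^\varphi\G$ with $W_0=\Cc$.

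By (P2) we have $x=\varphi_*y$ for some $y$. Theorem \ref{Thm:Dirac}(2) gives $y=[\D_W^+]-k[\D^+]$. Replacing $W$ by $W\oplus\Cc$ if necessary, we may assume that $k$ is even. Then $k\varphi_*[\D^+]=0$, so $x=\varphi_*[\D_W^+]$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The open subgroupoid ${}^\psi(\G^c)$ of ${}^\psi\G$ has the same units, the same differential operators and the same restriction to the interior. The inclusion is isometric for the reduced norms, which are the full norms by amenability. It therefore induces an injective unital homomorphism of the algebras of order zero operators. The same holds for their quotients by the common ideal of the interior. Such a homomorphism reflects invertibility, so $B$ is fully elliptic for ${}^\psi(\G^c)$. Thus $[B]$ is in the range of $\iota$, and (i) follows from \eqref{eq:natural}.

For the last assertion, recall from \cite{AS} that every integer is the index of an elliptic operator of order zero on $\Rr^d$ which, in suitable trivializations, is the identity outside a compact set. Transplanted into a chart of $M_0$ and extended by the identity, such an operator is fully elliptic for $\G^c$. Choose it with index $\ind P$, and apply (ii) and (P1) to it.
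\end{proof}

\begin{Rem}\label{Rem:final}
In the language of \cite[Section 4]{BL}, (ii) says that $(\SigmaA,\varphi,\cS\otimes W,\D_W)$ is a geometric cycle with trivial taming, whose image under $\lambda$ is $\pd[P]$. The bundle $W$ and its connection are not canonical, and the proof gives no bound on the rank. For $d=1$ the theorem holds with $S(\A\oplus\Rr^3)$ in place of $\SigmaA$. The proof is the same, with $(\A\otimes\Cc)\oplus\Cc$ in place of $\A\otimes\Cc$ in Lemma \ref{Lem:psc}.
\end{Rem}

\begin{Ex}\label{Ex:square}
Let $I=[-\infty,\infty]$, with boundary defining function $e^{-|t|}$ near the ends. Let
\[
\mathcal I=(\Rr\times\Rr)\sqcup(\partial I\times\partial I\times\Rr)
\]
be the $b$-groupoid obtained by blowing up all four points of $\partial I\times\partial I$ and removing the lateral faces. Take $M=I^2$ and $\G=\mathcal I\times\mathcal I$. Then $\G^c=M\rtimes\Rr^2$.

(1) \emph{No Dirac operator on a nonzero bundle over $M$ is fully elliptic, whatever the metric.} At a corner, such an operator induces a translation invariant Dirac operator on a flat $\Rr^2$. In orthonormal coordinates its Fourier transform is
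\[
\gamma_1(\xi_1+a_1)+\gamma_2(\xi_2+a_2)=\gamma_1\big(\xi_1+a_1+\gamma_1\gamma_2(\xi_2+a_2)\big),
\]
where the matrices $a_1,a_2$ commute with $\gamma_1,\gamma_2$. On the $i$-eigenspace of $\gamma_1\gamma_2$ the last factor is $\xi_1+i\xi_2+a_1+ia_2$. It is singular when $-\xi_1-i\xi_2$ is an eigenvalue of $a_1+ia_2$ on that space. So $\SigmaA$ cannot be replaced by $M$ in Theorem \ref{Thm:main}, even for $\G^c$ and even for the statement about indices.

(2) \emph{The map $\iota$ is not onto.} Let $\beta$ be a generator of $K^0_c(\A^*)\simeq\Zz$. Its index at each corner generates $K_0(C^*(\Rr^2))\simeq\Zz$. Each corner is a closed orbit of $\G^c$, so \eqref{eq:exact} gives $q\circ\iota=0$. For $\G$, the open edges form two orbits with isotropy $\Rr$, and the corners form one orbit with isotropy $\Rr^2$. Since $K_0(C^*(\Rr))=0$, the restriction
\[
K_0(C^*(\G_{\partial M}))\to K_0\big(M_4(\Cc)\otimes C^*(\Rr^2)\big)\simeq\Zz
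\]
is injective. It sends $\Ind\beta$ to the sum of the contributions of the four corners. The arrows joining the two ends of $I$ conjugate $\partial_t$ to $-\partial_t$, so these contributions are $1,-1,-1,1$ up to a common sign. Thus $\Ind\beta=0$, and by \eqref{eq:exact} we have $\beta=q[P]$ for some fully elliptic $P$. This class is not in the range of $\iota$. By Theorem \ref{Thm:main}, no differential operator on any pullback represents it.
\end{Ex}

\appendix
\section{Commutation with vector fields}

The following lemma is the groupoid version of a standard fact about unitary representations of connected Lie groups. We use the notation of the proof of Theorem \ref{Thm:density}.

\begin{Lem}\label{Lem:commutant}
Let $\G$ be $s$-connected and let $H$ carry a nondegenerate representation of $C^*(\G)$. If an orthogonal projection $p$ commutes with $C^\infty(X)$ and satisfies \eqref{eq:comm} for all scalar first order differential operators $L$, then $p$ commutes with $C^*(\G)$.
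\end{Lem}
\begin{proof}
A section $Y\in\Gamma(\A)$ is a right invariant vector field along the $s$-fibers. It is complete, because $X$ is compact and $\varrho(Y)$ is tangent to the faces. Let $\mathrm{Fl}^Y_t$ be its flow. Pullback by $\mathrm{Fl}^Y_t$, multiplied by the square root of the Jacobian along the $s$-fibers, is a unitary multiplier $U_Y(t)$ of $C^*(\G)$. It preserves $C_c^\infty(\G)$, and there $\frac{d}{dt}U_Y(t)=L_YU_Y(t)$, where $L_Y=Y+\frac12\operatorname{div}Y$ is formally skew-adjoint. For $\phi,\phi'\in C_c^\infty(\G)H$, equation \eqref{eq:comm} gives
\[
\frac{d}{dt}\langle pU_Y(t)\phi,U_Y(t)\phi'\rangle=0 .
\]
So $p$ commutes with every $U_Y(t)$.

Let $g_0\in\G$ and $x_0=r(g_0)$. In each $s$-fiber, the orbits of the group generated by the flows are open. By connectedness, $g_0^{-1}=\Psi(x_0)$ for a finite composition $\Psi$ of flows. Let $Y_1,\dots,Y_n$ be sections forming a frame near $x_0$, and put $\Psi_t=\Psi\circ\mathrm{Fl}^{Y_1}_{t_1}\circ\dots\circ\mathrm{Fl}^{Y_n}_{t_n}$ for $t\in\Rr^n$. The associated unitary $U(t)$ is a product of unitaries $U_Y(\cdot)$, so it commutes with $p$. The map $(t,x)\mapsto\Psi_t(x)$ is a diffeomorphism from a neighborhood of $(0,x_0)$ onto a neighborhood $\Omega$ of $g_0^{-1}$, and $\Psi_t(g)=\Psi_t(r(g))g$ by right invariance.

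Let $k\in C_c^\infty(\Omega^{-1})$. In the convolution formula
\[
(k*h)(g)=\int_{s^{-1}(r(g))}k(g'^{-1})\,h(g'g)\,dg',
\]
substitute $g'=\Psi_t(r(g))$. We find $k=\int k_t\,U(t)\,dt$ as a strongly convergent integral, where $k_t\in C^\infty(X)$ depends smoothly on $t$ and vanishes for $t$ outside a compact set. Hence $p$ commutes with $k$. By a partition of unity, such functions $k$ span $C_c^\infty(\G)$.
\end{proof}

\end{document}
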